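\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{THE MAGNETIC RAY TRANSFORM AND UNITARY CHARACTERS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let \((M,g,\Omega)\) be a closed, oriented surface whose magnetic flow is Anosov. We give a short proof of Ainsworth's theorem describing the kernel of the magnetic ray transform on sums of tensors of degree at most two. The proof uses a single \(L^{2}\) estimate, and the fact that every holomorphic quadratic differential is the product of two holomorphic \(1\)-forms with unitary multipliers. It needs neither Max Noether's theorem nor a separate treatment of hyperelliptic surfaces. In the last section we extend it to tensors of all degrees.
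\end{abstract}
\maketitle

\section{Introduction}

Let \((M,g)\) be a closed, connected, oriented Riemannian surface with Gaussian curvature \(K\), and let \(\Omega=\lambda\,d\mathrm{vol}_{g}\) be a smooth real \(2\)-form. Write \(X\) for the geodesic vector field on the unit tangent bundle \(SM\), and \(V\) for the generator of the rotation of its fibres. The \textit{magnetic flow} is the flow of
\[F:=X+\lambda V.\]
The \textit{magnetic ray transform} \(I(f)\) of \(f\in C^{\infty}(SM)\) records the integrals of \(f\) over the closed orbits of this flow. We assume throughout that the flow is Anosov, so that \(T(SM)=\mathbb{R}F\oplus E^{u}\oplus E^{s}\) is a continuous invariant splitting with \(E^{u}\) uniformly expanded and \(E^{s}\) uniformly contracted.

We recall the standard calculus on \(SM\); see \cite{GK} and \cite[Section 2]{PSU14}. The vector field \(X_{\bot}:=[X,V]\) satisfies \([V,X_{\bot}]=X\) and \([X,X_{\bot}]=-KV\). Since \(V\lambda=0\), it follows that
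\begin{equation}\label{comm}
[F,V]=X_{\bot},\qquad [V,X_{\bot}]=F-\lambda V,\qquad [F,X_{\bot}]=\lambda F-\KK V,
\end{equation}
where \(\KK:=K+X_{\bot}\lambda+\lambda^{2}\) is the magnetic curvature. All these vector fields preserve the Liouville measure, so they are skew-symmetric for the inner product \((u,v):=\int_{SM}u\bar v\). We denote the corresponding norm by \(\|\cdot\|\).

Every \(u\in C^{\infty}(SM)\) has an orthogonal Fourier expansion \(u=\sum_{k\in\mathbb{Z}}u_{k}\), where \(u_{k}\in\Omega_{k}:=\{v\in C^{\infty}(SM):Vv=ikv\}\). Each \(C^{N}\) norm of \(u_{k}\) decays faster than any power of \(|k|\). We say that \(u\) is of \textit{degree} \(m\) if \(u_{k}=0\) for \(|k|>m\). A sum of symmetric tensors of ranks at most \(m\), restricted to \(SM\), is such a function. The operators \(\eta_{\pm}:=\frac12(X\pm iX_{\bot})\) map \(\Omega_{k}\) to \(\Omega_{k\pm1}\), they satisfy \(\eta_{+}^{*}=-\eta_{-}\), and
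\begin{equation}\label{modes}
(Fu)_{k}=\eta_{+}u_{k-1}+ik\lambda u_{k}+\eta_{-}u_{k+1}.
\end{equation}
For \(k\geq0\), restriction to \(SM\) identifies the smooth \(k\)-differentials \(A\,d\zeta^{k}\) on the Riemann surface \(M\) with \(\Omega_{k}\), and identifies \(\bar\partial\) with \(\eta_{-}\). In particular \(\eta_{-}\) is elliptic, its kernel consists of the holomorphic differentials, and
\begin{equation}\label{hodge}
\Omega_{m}=\eta_{+}(\Omega_{m-1})\oplus(\Omega_{m}\cap\ker\eta_{-}),\qquad m\geq1.
\end{equation}

The tensor tomography problem asks whether a function of degree \(m\) in the kernel of \(I\) must be \(Fu\) for some \(u\) of degree \(m-1\). For Anosov geodesic flows on surfaces, the case \(m=2\) was settled by Paternain, Salo and Uhlmann \cite{PSU14} and the general case by Guillarmou \cite{G}. For magnetic flows, the case \(m=1\) is due to Dairbekov and Paternain \cite{DP05,DP07}, and the case \(m=2\) to Ainsworth \cite[Theorem 1.1]{A}. Our main purpose is to give a simpler proof of this last result.

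\begin{theorem}[Ainsworth]\label{main}
Suppose that the magnetic flow of \((M,g,\Omega)\) is Anosov, and let \(f\) be the sum of a function, a \(1\)-form and a symmetric \(2\)-tensor on \(M\). If \(I(f)=0\), then \(f=(X+\lambda V)u\) for some \(u\in C^{\infty}(SM)\) of degree \(1\).
\end{theorem}

The scheme of \cite{PSU14}, followed in \cite{A,G}, is to extend holomorphic \(1\)-forms to invariant distributions, to multiply these, and to test the equation \(Fu=f\) against the products. For this one must express a holomorphic quadratic differential through holomorphic \(1\)-forms. Those papers use Max Noether's theorem, which excludes hyperelliptic surfaces, and then reach the remaining surfaces by a covering argument. Bohr, Lefeuvre and Paternain \cite{BLP} simplified the multiplication step for geodesic flows, using wavefront sets, but their extension theorem for higher differentials still assumes that \(M\) is not hyperelliptic.

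We keep the scheme, but allow the \(1\)-forms to be multivalued. Let \(\widetilde M\) be the universal cover of \(M\), with deck group \(\Gamma\). For a character \(\chi:\Gamma\to U(1)\) put
\[C^{\infty}_{\chi}:=\{z\in C^{\infty}(S\widetilde M): z\circ d\gamma=\chi(\gamma)z\ \text{ for all }\gamma\in\Gamma\}.\]
The trivial character gives \(C^{\infty}(SM)\). The vector fields above act on \(C^{\infty}_{\chi}\). If \(z,z'\in C^{\infty}_{\chi}\), then \(z\overline{z'}\) descends to \(SM\), so the inner product \((z,z')\) is defined and the vector fields are still skew-symmetric. We write \(L^{2}_{\chi}\) for the completion of \(C^{\infty}_{\chi}\), and \(\Omega^{\chi}_{k}\subset C^{\infty}_{\chi}\) for the kernel of \(V-ik\).

A \textit{series} with character \(\chi\) is a formal sum \(w=\sum_{k\geq1}w_{k}\) with \(w_{k}\in\Omega_{k}^{\chi}\), and we set \(w_{k}:=0\) for \(k\leq0\). We define \(Fw\) by \eqref{modes}, and call \(w\) \textit{invariant} if \(Fw=0\). The first ingredient of the proof is a twisted form of the surjectivity of the adjoint \(I^{*}\) on \(1\)-forms.

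\begin{theorem}\label{surj}
Suppose that the magnetic flow is Anosov. If \(a\in\Omega^{\chi}_{1}\) and \(\eta_{-}a=0\), then there is an invariant series \(w\) with character \(\chi\) such that \(w_{1}=a\) and \(\|w_{k}\|=O(k)\).
\end{theorem}

The character plays no part in the proof of Theorem~\ref{surj}. Its role is to make the second ingredient elementary and valid on every surface.

\begin{lemma}\label{factor}
Let \(m\geq2\), and let \(q\in\Omega_{m}\) satisfy \(\eta_{-}q=0\). Then
\[q=a^{(1)}\cdots a^{(m)},\qquad a^{(j)}\in\Omega_{1}^{\chi_{j}},\qquad \eta_{-}a^{(j)}=0,\]
for some characters with \(\chi_{1}\cdots\chi_{m}=1\).
\end{lemma}

Theorem~\ref{main} follows quickly from these two statements, and its proof is complete at the end of Section~\ref{sec:inj}. Besides Max Noether's theorem and the covering argument, the proof dispenses with several other steps of \cite{A}: the \(H^{1}\) estimates, the multiplication of distributions in Sobolev spaces, the lower bound on the genus, and the appeal to the theorem for \(m=1\). In Section~\ref{sec:higher} one further estimate gives all degrees.

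\begin{theorem}\label{all}
Suppose that the magnetic flow is Anosov, and let \(f\in C^{\infty}(SM)\) be of degree \(m\geq1\). If \(I(f)=0\), then \(f=(X+\lambda V)u\) for some \(u\in C^{\infty}(SM)\) of degree \(m-1\).
\end{theorem}

For \(m\geq3\) and \(\lambda\neq0\) we do not know of an earlier proof of Theorem~\ref{all}. Beaufort \cite{B} lists \(m\leq2\) as the known range for Anosov magnetic surfaces, and treats higher degrees under a curvature hypothesis.

Several of the ideas below are borrowed. The use of two Riccati solutions to obtain coercivity, the construction of invariant objects by duality, and the final pairing come from \cite{PSU14} and its magnetic adaptation \cite{A}. Twisting by a line bundle was used for surfaces with boundary in \cite{PSU13}, where the bundle is curved. Lemma~\ref{factor} is a form of the classical fact that a holomorphic line bundle of degree zero is unitarily flat, and its factors are known as Prym differentials \cite{FK}. Our contribution is to use this factorization in tensor tomography, and to reduce the analysis to the single estimate of Proposition~\ref{estimate}.

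We quote two results from dynamics. The first is the smooth Livsic theorem. It applies because a volume preserving Anosov flow on a closed connected manifold is transitive.

\begin{theorem}[\cite{LMM}]\label{livsic}
If \(F\) is Anosov and \(f\in C^{\infty}(SM)\) satisfies \(I(f)=0\), then \(f=Fu\) for some \(u\in C^{\infty}(SM)\).
\end{theorem}

\begin{theorem}[{\cite[Lemmas 4.1 and 4.3]{DP07}}]\label{riccati}
If \(F\) is Anosov, then there are continuous real functions \(r^{+}\) and \(r^{-}\) on \(SM\) with
\[-X_{\bot}+r^{+}V\in\mathbb{R}F\oplus E^{u},\qquad -X_{\bot}+r^{-}V\in\mathbb{R}F\oplus E^{s}.\]
Both are differentiable along the flow and satisfy \(Fr+r^{2}+\KK=0\).
\end{theorem}

These two planes meet only in \(\mathbb{R}F\), so \(\delta:=\min|r^{+}-r^{-}|\) is positive.

\section{A Twisted Estimate and Surjectivity of \(I^{*}\)}
\label{sec:surj}

Fix a character \(\chi\). For \(z\in C^{\infty}_{\chi}\) we write
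\[z_{+}:=\sum_{k\geq1}z_{k},\qquad Tz:=\sum_{k\geq2}z_{k}.\]

\begin{proposition}\label{estimate}
Every \(z\in C^{\infty}_{\chi}\) satisfies \(\delta\|z_{+}\|\leq2\|VTFz\|\).
\end{proposition}

\begin{proof}
By \eqref{modes} we have \(TFz=TFz_{+}\), so we may assume that \(z=z_{+}\). Skew-symmetry and \eqref{comm} give the Pestov identity:
\begin{align*}
\|VFz\|^{2}-\|FVz\|^{2}
&=-\re(X_{\bot}z,\,FVz+VFz)\\
&=\re(FX_{\bot}z,Vz)+\re(VX_{\bot}z,Fz)\\
&=\re([F,X_{\bot}]z,Vz)+\re([V,X_{\bot}]z,Fz)\\
&=\|Fz\|^{2}-(\KK Vz,Vz).
\end{align*}
In the third line we used that \((X_{\bot}Fz,Vz)+(X_{\bot}Vz,Fz)\) is purely imaginary.

Put \(\psi:=Vz\). For \(r=r^{\pm}\), the Riccati equation gives
\[|F\psi-r\psi|^{2}=|F\psi|^{2}-\KK|\psi|^{2}-F(r|\psi|^{2}).\]
The last term has integral zero, because the flow preserves volume. Therefore
\[\|F\psi-r^{\pm}\psi\|^{2}=\|VFz\|^{2}-\|Fz\|^{2}=\sum_{k\geq0}(k^{2}-1)\|(Fz)_{k}\|^{2}\leq\|VTFz\|^{2}.\]
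By the triangle inequality, \(\delta\|z\|\leq\|(r^{+}-r^{-})\psi\|\leq2\|VTFz\|\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{surj}]
Since \(\eta_{-}a=0\), the function \(Fa\) lies in \(\Omega^{\chi}_{1}\oplus\Omega^{\chi}_{2}\). Hence, for all \(z\in C^{\infty}_{\chi}\),
\[|(Fz,a)|=|(z_{+},Fa)|\leq2\delta^{-1}\|Fa\|\,\|VTFz\|.\]
So \(VTFz\mapsto(Fz,a)\) is a well defined bounded linear functional on a subspace of \(L^{2}_{\chi}\). By the Riesz representation theorem there is \(h\in L^{2}_{\chi}\) with \((Fz,a)=(VTFz,h)\) for all \(z\).

Set \(w_{1}:=a\) and \(w_{k}:=ikh_{k}\) for \(k\geq2\). Then \(\|w_{k}\|=O(k)\), and the last identity reads \(\sum_{k}((Fz)_{k},w_{k})=0\). Letting \(z\) range over \(\Omega^{\chi}_{k}\), we find that
\begin{equation}\label{rec}
\eta_{-}w_{k+1}=-\eta_{+}w_{k-1}-ik\lambda w_{k}
\end{equation}
holds weakly for each \(k\). Now \(w_{0}=0\) and \(w_{1}=a\) are smooth and \(\eta_{-}\) is elliptic, so by induction every \(w_{k}\) is smooth. Equation \eqref{rec} then says that \(Fw=0\).
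\end{proof}

\section{Injectivity in Degree Two}
\label{sec:inj}

\begin{proof}[Proof of Lemma~\ref{factor}]
We may assume that \(q\neq0\). The zero divisor \(D\) of the holomorphic \(m\)-differential \(q\) has degree \(m(2\,\mathrm{genus}(M)-2)\). We can therefore split it as \(D=D_{1}+\dots+D_{m}\), where the \(D_{j}\) are effective and have equal degrees. Regard divisors as sums of Dirac masses. Since \(D_{j}-D/m\) has total mass zero, there is a real \(\varphi_{j}\) of mean zero on \(M\) with
\[\Delta\varphi_{j}=2\pi(D_{j}-D/m).\]
The sum \(\sum_{j}\varphi_{j}\) is harmonic with mean zero, so it vanishes.

On a coordinate disc write \(q=Q\,d\zeta^{m}\). The function \(\varphi_{j}+\frac1m\log|Q|\) has Laplacian \(2\pi D_{j}\), so it equals \(\log|A|\) for some holomorphic function \(A\). Thus there are, locally, holomorphic \(1\)-forms \(A\,d\zeta\) of modulus \(e^{\varphi_{j}}|q|^{1/m}\). Any two of them differ locally by a constant factor in \(U(1)\). By the monodromy theorem there is a holomorphic \(1\)-form \(a^{(j)}\) with this modulus on all of \(\widetilde M\).

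A deck transformation \(\gamma\) preserves the modulus, so it multiplies \(a^{(j)}\) by a constant \(\chi_{j}(\gamma)\in U(1)\). Finally, \(a^{(1)}\cdots a^{(m)}\) has modulus \(|q|\), so it equals \(q\) once \(a^{(1)}\) is multiplied by a suitable constant. This also shows that \(\chi_{1}\cdots\chi_{m}=1\).
\end{proof}

Two series are multiplied by the rule \((ww')_{k}:=\sum_{j=1}^{k-1}w_{j}w'_{k-j}\), and their characters multiply as well. Each coefficient of \(F(ww')\) involves only finitely many of the smooth functions \(w_{j}\), \(w'_{j}\). The Leibniz rule therefore applies, and \textit{a product of invariant series is invariant}. The only question of convergence that arises is dealt with by the next lemma.

\begin{lemma}\label{pair}
Let \(W\) be an invariant series with trivial character, and suppose that \(\|W_{k}\|_{L^{1}}\) grows at most polynomially. Then
\[\sum_{k}((Fz)_{k},W_{k})=0\qquad\text{for all }z\in C^{\infty}(SM).\]
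\end{lemma}

\begin{proof}
For each \(k\), integration by parts gives
\[(\eta_{-}z_{k},W_{k-1})+(ik\lambda z_{k},W_{k})+(\eta_{+}z_{k},W_{k+1})=-(z_{k},(FW)_{k})=0.\]
Sum over \(k\). The three resulting series converge absolutely, because \(\|z_{k}\|_{C^{1}}\) decays faster than any power of \(|k|\). Collecting the terms that contain \(W_{k}\) and using \eqref{modes} proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{livsic} there is a smooth \(u\) with \(Fu=f\). Use \eqref{hodge} to write the second Fourier mode of \(f\) as \(\eta_{+}v+q\), where \(v\in\Omega_{1}\) and \(\eta_{-}q=0\). The function \(z:=u-v\) then satisfies
\[TFz=q.\]
By Lemma~\ref{factor} we have \(q=aa'\), where \(a\) and \(a'\) are holomorphic \(1\)-forms with inverse characters. Theorem~\ref{surj} extends them to invariant series \(w\) and \(w'\). The product \(W:=ww'\) is invariant and has trivial character, with \(W_{1}=0\) and \(W_{2}=q\). By the Cauchy--Schwarz inequality, \(\|W_{k}\|_{L^{1}}=O(k^{3})\). Lemma~\ref{pair} now gives
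\[0=\sum_{k\geq2}((Fz)_{k},W_{k})=\|q\|^{2}.\]
So \(TFz=0\), and Proposition~\ref{estimate} gives \(z_{+}=0\). Hence \(u_{k}=0\) for \(k\geq2\). The same argument applied to \(F\bar u=\bar f\) shows that \(u_{k}=0\) for \(k\leq-2\).
\end{proof}

\section{Tensors of Higher Degree}
\label{sec:higher}

To multiply more than two series we need \(L^{p}\) bounds on their coefficients. These follow from the recursion \eqref{rec} and an identity of Guillemin and Kazhdan \cite{GK}. A similar iteration underlies the Beurling transform estimates of \cite{PSU15}.

\begin{lemma}\label{Lp}
If \(w\) is an invariant series with \(\|w_{k}\|=O(k)\), then \(\|w_{k}\|_{L^{p}}=O(k^{3})\) for each \(1\leq p<\infty\).
\end{lemma}

\begin{proof}
Since \([\eta_{+},\eta_{-}]=\frac i2KV\), we have
\[\|\eta_{+}w_{k}\|^{2}=\|\eta_{-}w_{k}\|^{2}-\tfrac k2(Kw_{k},w_{k}).\]
Combining this with \eqref{rec}, we obtain for \(k\geq1\)
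\[\|\eta_{+}w_{k+1}\|\leq\|\eta_{-}w_{k+1}\|+O(k^{3/2})\leq\|\eta_{+}w_{k-1}\|+O(k^{2}).\]
By induction \(\|\eta_{+}w_{k}\|=O(k^{3})\), and then \(\|\eta_{-}w_{k}\|=O(k^{3})\) by \eqref{rec}. The modulus \(|w_{k}|\) descends to a Lipschitz function on \(M\), and almost everywhere
\[\bigl|\nabla|w_{k}|\bigr|^{2}\leq|Xw_{k}|^{2}+|X_{\bot}w_{k}|^{2}=2|\eta_{+}w_{k}|^{2}+2|\eta_{-}w_{k}|^{2}.\]
The lemma follows from the Sobolev embedding \(H^{1}(M)\subset L^{p}(M)\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{all}]
By Theorem~\ref{livsic} and complex conjugation, it suffices to prove the following: if \(u\in C^{\infty}(SM)\) and \((Fu)_{k}=0\) for \(k>m\), then \(u_{k}=0\) for \(k\geq m\). For \(m=1\) this follows from Proposition~\ref{estimate}, and we proceed by induction.

Let \(m\geq2\). Write \((Fu)_{m}=\eta_{+}v+q\) as in \eqref{hodge}, and put \(z:=u-v\). Then \((Fz)_{m}=q\) and \((Fz)_{k}=0\) for \(k>m\). Factor \(q\) by Lemma~\ref{factor}, extend each factor by Theorem~\ref{surj}, and let \(W\) be the product of the resulting \(m\) series. It is invariant with trivial character, and its lowest term is \(W_{m}=q\).

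The coefficient \(W_{k}\) is a sum of at most \(k^{m-1}\) products. Each has \(L^{1}\) norm \(O(k^{3m})\), by H\"older's inequality and Lemma~\ref{Lp} with \(p=m\). Lemma~\ref{pair} therefore gives \(\|q\|^{2}=0\), so \((Fz)_{k}=0\) for \(k>m-1\). By the induction hypothesis \(z_{k}=0\) for \(k\geq m-1\). Since \(v\in\Omega_{m-1}\), we conclude that \(u_{k}=0\) for \(k\geq m\).
\end{proof}

\end{document}
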